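# The discrete holomorphic map $Z^a$ for hexagonal circle packings: integrability, exact solution and asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Thurston's hexagonal circle packings are described by an integrable system, and we use it to solve exactly the packing that represents $z^a$, $0<a<3$. Its radii are rational functions of $a$ and $\sin(\pi a/6)$, and the constant in its asymptotics is a ratio of Gamma functions. A special case is the packing of the plane in which one circle has $d$ neighbours and all others have six.

## 1. Introduction.

Nonlinear discrete complex analysis began with Thurston's proposal to approximate conformal maps by hexagonal packings of tangent circles. Convergence was proved by Rodin and Sullivan [RS], and convergence of all derivatives by He and Schramm [HS]. Yet few of these packings are known explicitly. The classical examples are the Doyle spirals [BDS], which represent $\exp z$, and the conformally symmetric packings [BH1], which represent a quotient of Airy functions.

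Much more is known about Schramm's orthogonal circle patterns [Sc], because they are integrable. Their power function was introduced in [Bo]. It is immersed [AB], embedded [Ag] and rigid [Bü], and it has a determinant formula [AHKM]. Bobenko and Its [BI] proved by the Riemann–Hilbert method that it is asymptotic to
$$\frac{\Gamma(1-a/2)}{\Gamma(1+a/2)}\Big(\frac{n+im}{2}\Big)^a .$$
Power functions also exist in other integrable classes of intersecting circles [BH2], [BMS], but these classes do not contain Thurston's packings. Bobenko and Hoffmann [BH2, Sections 1 and 9] left open whether hexagonal packings are integrable at all, and we know of no published answer.

We show that they are, and we carry out for them the whole programme just described. Let $\zeta=e^{i\pi/3}$, let $\Lambda=\mathbb Z+\mathbb Z\zeta$ be the triangular lattice, and let $S=\{n+m\zeta: n,m\ge0\}$.

**Definition 1.** Let $0<a<3$. A *packing of the sector* $\{0\le\arg z\le a\pi/3\}$ consists of radii $r:S\to\mathbb R_+$ and centres $Z:S\to\mathbb C$ such that:

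- $|Z(v)-Z(w)|=r(v)+r(w)$ for neighbours $v,w$;
- the images of the lattice triangles are positively oriented, lie in the sector and have disjoint interiors;
- $Z(0)=0$, $r(0)=1$, and $Z(n)\in\mathbb R_+$, $Z(n\zeta)\in e^{ia\pi/3}\mathbb R_+$ for $n\ge1$.

**Theorem 1.** *For $0<a<3$ there is exactly one packing $(r^a,Z^a)$ of the sector, and its triangles fill the sector. As $|v|\to\infty$,*
$$Z^a(v)=c(a)\Big(\frac{2v}{3}\Big)^a\big(1+O(|v|^{-2})\big),\qquad r^a(v)=\frac a3\,c(a)\Big|\frac{2v}3\Big|^{a-1}\big(1+O(|v|^{-2})\big),$$
*where*
$$c(a)=\frac{\Gamma(1-\frac a3)\,\Gamma(\frac12-\frac a6)}{\Gamma(1+\frac a3)\,\Gamma(\frac12+\frac a6)} .$$

The packing can also be computed exactly. Throughout the paper,
$$\alpha=\frac a3,\quad s=\sin\frac{\pi a}6,\quad \hat s=\cos\frac{\pi a}6,\quad G(y)=\Gamma\Big(1+\frac y2\Big)\Gamma\Big(\frac{1+\alpha+y}2\Big)\Gamma\Big(\frac{1-\alpha+y}2\Big).$$
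Let $H_n$ be the $n\times n$ Hankel determinant of the moments of the weight $|G(i\lambda)|^2$ on $\mathbb R$, with $H_0=1$. Define numbers $p_n$ and polynomials $P_n$ by
$$p_1=1-\frac\alpha s,\qquad n(n+1)p_np_{n+1}=\frac{H_{n+1}H_{n-1}}{H_n^2},\tag{1}$$
$$P_0=0,\quad P_1=1,\qquad np_n\,(P_{n+1}-P_{n-1})=yP_n .\tag{2}$$

**Theorem 2.** *The circles of $Z^a$ at the vertices $n$ and $n+1$ touch at the point*
$$z_n=\frac{P_{n+1}(1+\alpha)-P_n(1+\alpha)}{P_{n+1}(1-\alpha)-P_n(1-\alpha)} .$$
*Every radius $r^a(v)$, $v\in S$, belongs to the field $\mathbb Q(a,s)$ and is obtained from the $p_n$ by a finite rational recursion.*

For example,
$$r^a(1)=\frac{s}{1-s},\qquad r^a(2)=\frac{(s-\alpha)^2}{(1-s)(2\alpha-\alpha^2-s)} .$$
For $a=6/d$, the union of $d$ sectors is the packing of the plane with a single circle of degree $d$. All its radii therefore lie in $\mathbb Q(\sin\frac\pi d)$. For $d=5$ one gets $Z^a(2)=5.490\ldots$, while the leading term in Theorem 1 is $5.46\ldots$. For $a=2$, six sectors form the discrete polynomial $z^2$ in the sense of [Du], and its radii lie in $\mathbb Q(\sqrt3)$.

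Both theorems come from a Lax representation. A positive function $r$ on $\Lambda$ turns each lattice triangle into a Euclidean triangle with sides $r(v)+r(w)$. Call a vertex *flat* if its six angles add up to $2\pi$. Put $\kappa=1/r$. For a triangle $T$, and for an edge $e=vw$ between triangles $T,T'$, put
$$h_T=\sqrt{\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1},\qquad x_e=\frac{h_T+h_{T'}}{\kappa(v)+\kappa(w)} ,$$
where the $\kappa_i$ are the values at the vertices of $T$. Let $e_j=\zeta^{2j}$, $j=0,1,2$. Direct each edge so that $w=v+e_j$, and let $v_\pm=v+\zeta^{\pm1}e_j$ be the two opposite vertices. Consider the linear system
$$\phi(v_+)-\phi(v_-)=i\,x_e\big(\nu^{-1}\phi(w)-\nu\,\phi(v)\big),\qquad \nu\in\mathbb C\setminus\{0\}.\tag{3}$$
Each equation carries the values of $\phi$ from one triangle to an adjacent one. Thus (3) is a $3\times3$ connection with spectral parameter $\nu$.

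**Theorem 3.** *A vertex is flat if and only if the connection (3) has trivial monodromy around it for one, or equivalently for every, value of $\nu$.*

Several ingredients have earlier sources. The numbers $x_e/\sqrt3$ are the Möbius invariants of [HS], where the relations (5) below appear; see also [St]. The sides of the companion triangles of Section 2.1 are, up to phases, Kocik's tangency spinors [Ko]; see also [MZ]. System (3) is a reduction of the discrete Moutard system [NS], [DNS]. Characterizing $z^a$ by a nonautonomous constraint is the idea of [Bo], [AB]. Existence and uniqueness are proved by standard methods, following [CdV] and [Bü].

Our route to the asymptotics differs from that of [BI]. In Section 2 we derive the constraint from a Liouville theorem, solve the resulting differential equation in $\nu$, and obtain orthogonal polynomials by a Fourier transform. In Section 3 we find $c(a)$ by factorizing their weight. Section 4 treats the discrete logarithm and general packings near a vertex of degree $d$. The elliptic estimates are proved in two appendices.

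## 2. The Lax representation for $Z^a$.

### 2.1. The linear system.

The *companion* of a triangle $T$ is the triangle with sides $\sqrt{\kappa_i+\kappa_j}$. The scalar product of its two sides at vertex $i$ is $\kappa_i$, and its area is $h_T/2$. The angle $A$ of $T$ at vertex $1$ satisfies
$$\sin^2\frac A2=\frac{\kappa_1^2}{(\kappa_1+\kappa_2)(\kappa_1+\kappa_3)},$$
so the corresponding angle of the companion is $(\pi-A)/2$.

Lay out the two companions adjacent to an edge $e$ on opposite sides of their common side. The altitudes from $v_+$ and $v_-$ have the same foot. Hence the four vertex positions satisfy (3) with $\nu=1$.

*Proof of Theorem 3.* Let $x_k=x_k(v)$ be the weight of the edge from $v$ to $v+\zeta^k$. Put
$$\sigma_k=\begin{cases}\nu^{-1}\phi(v+\zeta^k)-\nu\,\phi(v),&k\text{ even},\\ \phi(v+\zeta^k)-\nu^{-2}\phi(v),&k\text{ odd}.\end{cases}$$
The equations (3) for the edges at $v$ become
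$$\sigma_{k+1}-\sigma_{k-1}=i\,x_k\sigma_k ,\tag{4}$$
which contains neither $\nu$ nor $\phi(v)$. So the monodromy is trivial exactly when all solutions of (4) are 6-periodic.

Lay out the companions consecutively around $v$. Their sides at $v$ form a solution with $\operatorname{Re}(\sigma_k\bar\sigma_{k+1})=\kappa(v)$ and $\sigma_{k+6}=e^{i(3\pi-\Theta/2)}\sigma_k$, where $\Theta\in(0,6\pi)$ is the angle sum at $v$. A second solution is $(-1)^k\bar\sigma_k$, and it is independent of the first because $\kappa(v)\ne0$. Both are periodic exactly when $\Theta=2\pi$. ∎

The parameter $\nu$ cannot be gauged away. For the regular packing, (3) has the solutions
$$\phi\Big(\sum l_je_j\Big)=\prod_j\Big(\nu^{-1}\frac{1+ke_j}{1-ke_j}\Big)^{l_j},\qquad \nu^3=\frac{1+k^3}{1-k^3},$$
whose multipliers depend on $\nu$.

**Lemma 1.** *At a flat vertex $v$,*
$$x_kx_{k+1}=x_{k+3}x_{k+4},\qquad x_kx_{k+1}x_{k+2}=x_k+x_{k+2}+x_{k+4}.\tag{5}$$
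*The numbers $p^j(v)=1/(x_{2j+1}x_{2j+2})=1/(x_{2j+4}x_{2j+5})$ add up to $1$, and every solution of (3) satisfies*
$$\sum_jp^j(v)\,\phi(v\pm e_j)=\nu^{\pm2}\phi(v).\tag{6}$$
*For two solutions of (4), the brackets $[k,l]=\sigma_k\sigma'_l-\sigma_l\sigma'_k$ satisfy*
$$[k,k+1]=(-1)^k[0,1],\qquad [0,3]=\big(1-1/p^0(v)\big)[0,1].\tag{7}$$

*Proof.* The recurrence (4) gives the first formula in (7), and
$$\frac{[k,k+2]}{[k,k+1]}=ix_{k+1},\quad \frac{[k,k+3]}{[k,k+1]}=1-x_{k+1}x_{k+2},\quad \frac{[k,k+4]}{[k,k+1]}=i(x_{k+1}+x_{k+3}-x_{k+1}x_{k+2}x_{k+3}).$$
This proves (7). Periodicity gives $[k,k+3]=-[k+3,k+6]$ and $[k,k+4]=-[k+4,k+6]$, which is (5). By (5),
$$p^j=\frac{x_{2j}}{x_0+x_2+x_4}=\frac{x_{2j+3}}{x_1+x_3+x_5}.$$
Summing (4) over even $k$, and then over odd $k$, gives (6). ∎

**Remark.** The substitution $x_e=\tau(v)\tau(w)/(\tau(v_+)\tau(v_-))$ turns (5) into
$$\tau(v)^2=\sum_j\tau(v+e_j)\,\tau(v-e_j).$$
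This is Miwa's discrete BKP equation [Mi] for functions on $\mathbb Z^3$ that are invariant under the shift $(1,1,1)$. We shall not use this form.

### 2.2. A nonautonomous symmetry.

Suppose that all vertices except $0$ are flat. Let $\tilde\Lambda$ be the universal cover of $\Lambda$ branched at $0$: a chain of copies of $S$, indexed by $\mathbb Z$, with a common apex. We keep the notation of $\Lambda$ for its vertices, so the neighbours of $0$ are $\zeta^k$, $k\in\mathbb Z$. By Theorem 3, the values of a solution of (3) on one triangle of $\tilde\Lambda$ can be chosen freely, and they determine the solution.

Put $\mu=\nu^3$ and $n_j(v)=\frac23\operatorname{Re}(v\bar e_j)$, so that $v=\sum n_je_j$. Define
$$X_j\phi(v)=p^j(v)\big(\nu\phi(v+e_j)-\nu^{-1}\phi(v-e_j)\big),\qquad X=\sum_jn_jX_j,$$
with $X\phi(0)=0$, and
$$D=(\mu^2-1)\,\partial_\mu=\tfrac13(\mu-\mu^{-1})\,\nu\partial_\nu .$$
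Write (3) as $M_e\phi=0$, where
$$M_e\phi=\phi(v_+)-\phi(v_-)-ix_eN_e\phi,\qquad N_e\phi=\nu^{-1}\phi(w)-\nu\phi(v).$$

**Proposition 1.** *There are real numbers $\xi_e$, independent of $\nu$, such that every family of solutions of (3) that is differentiable in $\nu$ satisfies*
$$M_e(X-D)\phi=\xi_e\,N_e\phi .$$

*Proof.* By rotational symmetry we may take $w=v+e_0$. Then $v_+=w+e_1$ and $v_-=v-e_1$. Write $x=x_e$. By (6), $\sum_jX_j=\mu-\mu^{-1}$ on solutions, so
$$X=(n_1-n_0)X_1+(n_2-n_0)X_2+(\mu-\mu^{-1})\,n_0 .$$
The values of $n_0$ at $w$ and $v$ differ from its common value at $v_\pm$ by $\frac13$ and $-\frac13$. Hence
$$M_e(n_0\phi)=-\tfrac{ix}3\big(\nu^{-1}\phi(w)+\nu\phi(v)\big)=\tfrac13M_e(\nu\partial_\nu\phi),$$
where the second equality comes from differentiating $M_e\phi=0$. So the last term of $X$ cancels $D$.

For the first term, write
$$M_ef=\big[f(v_+)+ix\nu f(v)\big]-\big[f(v_-)+ix\nu^{-1}f(w)\big].$$
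The coefficient $n_1-n_0$ takes the same value at the two vertices of each bracket, and this value is zero if one of them is $0$. It therefore suffices to evaluate the brackets for $f=X_1\phi$ at flat vertices. The first is
$$p^1(v_+)\big(\nu\phi(v_++e_1)-\nu^{-1}\phi(w)\big)+ix\nu\,p^1(v)\big(\nu\phi(v+e_1)-\nu^{-1}\phi(v_-)\big).$$
Let $x'$ and $x''$ be the weights of the edges $e+e_1$ and $vv_+$. By Lemma 1, $p^1(v_+)=1/(x'x'')$ and $p^1(v)=1/(xx'')$. Equation (3) for $e+e_1$ reads
$$\phi(v_++e_1)=\phi(v)+ix'\big(\nu^{-1}\phi(v_+)-\nu\phi(v+e_1)\big).$$
Substituting it, we find that the first bracket equals
$$-p^1(v_+)N_e\phi+\frac{i}{x''}\big(\phi(v_+)-\phi(v_-)\big)=-\Big(p^1(v_+)+\frac x{x''}\Big)N_e\phi .$$
This is a real multiple of $N_e\phi$.

The same calculation applies to the second bracket after the half-turn about the midpoint of $e$, combined with $\nu\mapsto\nu^{-1}$. It applies to the $X_2$ term after the reflection in $e$, combined with $i\mapsto-i$. Both operations preserve the form of (3). ∎

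### 2.3. Isomonodromy of $Z^a$.

We need two facts about the packing. Their proofs, in Appendices A and B, do not use integrability. Put $u=\log r$, and let $\nabla^k$ denote lattice differences of order $k$.

**Proposition 2.** *The sector has exactly one packing. Its radii extend to a function on $\Lambda$ that is invariant under all symmetries of $\Lambda$ fixing $0$ and is flat at every $v\neq0$. Moreover $\nabla u=O(|v|^{-1})$.*

**Proposition 3.** *We have $\nabla^2u=O(|v|^{-2})$, and there is $C_a>0$ such that*
$$r^a(v)=C_a|v|^{a-1}\big(1+O(|v|^{-2})\big),\qquad Z^a(v)=\frac{2C_a}{a}\,v^a\big(1+O(|v|^{-2})\big).$$
*The triangles fill the sector.*

From now on $r=r^a$. By symmetry $r(1)=s/(1-s)$, and the companion angle at $0$ is $\theta=\frac\pi2-\frac{\pi a}6$. Let $\psi:\tilde\Lambda\to\mathbb C$ be the layout of the companions with $\psi(0)=0$ and $\psi(1)=s^{-1/2}$. It solves (3) with $\nu=1$, and
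$$\psi(\zeta v)=e^{i\theta}\psi(v),\qquad \psi(\bar v)=\overline{\psi(v)} .$$
On the positive axis, $\psi(n+1)-\psi(n)=\sqrt{\kappa(n)+\kappa(n+1)}$. Hence
$$\psi(n)\sim\frac{2}{3-a}\sqrt{\frac2{C_a}}\;n^{(3-a)/2}.\tag{8}$$

Put $p_n=p^0(n)$; we shall see that these are the numbers (1). By symmetry, $p^1(n)=p^2(n)=(1-p_n)/2$. Apply (7) to the companion sides $\sigma_k$ and to $(-1)^k\bar\sigma_k$. This gives
$$\frac1{p_n}-1=r(n)\big(\psi(n+1)-\psi(n)\big)\big(\psi(n)-\psi(n-1)\big).\tag{9}$$
The right side equals $\sqrt{(1+r(n)/r(n+1))(1+r(n)/r(n-1))}$. Propositions 2 and 3 therefore give
$$p_n=\tfrac13+O(n^{-2}).\tag{10}$$

**Proposition 4.** *All $\xi_e$ vanish, and $\psi$ satisfies the constraint*
$$(1-\alpha)\,\psi(v)=\sum_jn_j(v)\,p^j(v)\big(\psi(v+e_j)-\psi(v-e_j)\big).\tag{11}$$

*Proof.* Take $\nu=1$, where $D=0$, and consider the infinitesimal deformation $\dot\psi=iX\psi$. By Proposition 1, $M_e\dot\psi=i\xi_eN_e\psi$. So the diagonals $v_+v_-$ and $vw$ remain orthogonal to first order.

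Consequently, the variation of the scalar product of the two sides at $v$ is the same in all triangles containing $v$. Call it $\dot\kappa(v)$. To first order, the deformed triangles are the companions for $\kappa+\varepsilon\dot\kappa$. They still close up around every $v\ne0$. Hence $\dot u=-\dot\kappa/\kappa$ satisfies the linearized flatness equation (A.1) at every $v\ne0$.

At $\nu=1$ the operator $X$ commutes with the rotation $v\mapsto\zeta v$ and the reflection $v\mapsto\bar v$. Therefore $\dot u(\zeta v)=\dot u(v)$ and $\dot u(\bar v)=-\dot u(v)$. So $\dot u$ descends to $\Lambda$ and vanishes at $0$ and at its neighbours. Thus (A.1) holds at $0$ as well.

The function $\dot u$ is bounded. To see this, put $\sigma=\psi(v+1)-\psi(v)$. At vertices $v'$ adjacent or equal to $v$, the estimate $\nabla u=O(|v|^{-1})$ gives
$$p^j(v')=\tfrac13+O(|v|^{-1}),\qquad \psi(v'+\zeta^k)-\psi(v')=\sigma\zeta^k\big(1+O(|v|^{-1})\big).$$
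Hence $X\psi(v')=\frac23\sigma v'+O(|\sigma|)$. It follows that $\nabla\dot\psi=O(|\sigma|)$ and $\dot\kappa=O(\kappa)$.

By the Liouville property stated in Appendix A, $\dot u=0$. So $\dot\psi$ preserves all edge lengths and fixes $0$, and it must be a rotation: $X\psi=\beta\psi$ with $\beta$ real. Applying $M_e$ gives $\xi_e=0$. On the axis the identity reads
$$\beta\psi(n)=np_n\big(\psi(n+1)-\psi(n-1)\big).$$
Letting $n\to\infty$ and using Proposition 3, (8) and (10), we get $\beta=1-\alpha$. ∎

Thus $X-D$ maps families of solutions of (3) to families of solutions. In other words, the differential equation $D\phi=X\phi$ in the spectral parameter is compatible with (3). This is the isomonodromy property of $Z^a$.

### 2.4. Connection to orthogonal polynomials.

At the origin, the recurrence (4) has $x_k=2\sin\theta$, and its solutions are spanned by $\omega_\pm^k$, where $\omega_\pm=\pm e^{\pm i\theta}$. Define three solutions $\phi^0,\phi^+,\phi^-$ of (3) by $\phi^0(0)=1$, $\phi^\pm(0)=0$, and
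$$\phi^0(\zeta^k)=\begin{cases}\nu^2,&k\text{ even},\\ \nu^{-2},&k\text{ odd},\end{cases}\qquad \phi^\pm(\zeta^k)=\begin{cases}\nu^{-1}\omega_\pm^k,&k\text{ even},\\ \nu^{-2}\omega_\pm^k,&k\text{ odd}.\end{cases}$$
At $\nu=1$ we have $\phi^+=s^{1/2}\psi$.

For any family of solutions, put $\hat\phi_n=\nu^n\phi(n)$ and $B_n^\pm=\nu^{n+1}\phi(n+\zeta^{\pm2})$. For $n\ge1$, the definition of $X$ and equations (6) and (3) give
$$\nu^n(X-D)\phi(n)=np_n(\hat\phi_{n+1}-\hat\phi_{n-1})-D\hat\phi_n,\tag{12}$$
$$p_n\hat\phi_{n+1}=\mu\hat\phi_n-\frac{1-p_n}2(B_n^++B_n^-),\qquad B_n^\pm-\hat\phi_{n+1}=\pm ix_1(n)\,(B^\pm_{n+1}-\hat\phi_n).\tag{13}$$

**Lemma 2.** *We have $p_1=1-\alpha/s$, and*
$$(X-D)\phi^0=0,\qquad (X-D)\phi^\pm=(\mu\mp\alpha)\,\phi^\pm .$$

*Proof.* For $\phi^0$ we have $\hat\phi_0=1$, $\hat\phi_1=\mu$ and $B_1^\pm=1$. By (13),
$$p_1(\hat\phi_2-\hat\phi_0)=\mu^2-1=D\hat\phi_1 .$$
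For $\phi^\pm$ we have $\hat\phi_0=0$, $\hat\phi_1=1$ and $B_1^++B_1^-=\pm2s$, so
$$p_1\hat\phi_2=\mu\mp(1-p_1)s .$$
Comparison with (11) at $v=1$ shows that $(1-p_1)s=\alpha$.

By (12), the asserted identities hold at the vertex $1$. They hold trivially at $0$. They hold at $\zeta^2$ because the rotation by $2\pi/3$ commutes with $X$ and multiplies each of the three solutions by a constant. Both sides of each identity solve (3), and a solution is determined by its values at $0,1,\zeta^2$. ∎

**Proposition 5.** *Let $P_n$ be defined by (2) with $p_n=p^0(n)$. The polynomials $P_n(i\lambda)$, $n\ge1$, are orthogonal with respect to the probability density*
$$\rho(\lambda)=\frac1{\pi p_1}\Big|\frac{G(i\lambda)}{G(0)}\Big|^2 .$$
*In particular, the $p_n$ satisfy (1).*

*Proof.* Put $\mu=\tanh t$ with $t>0$, so that $D=-\partial_t$. By Lemma 2, the operator $X-D$ annihilates
$$\Phi=\phi^0-\frac{e^{\alpha t}\phi^+-e^{-\alpha t}\phi^-}{2s\cosh t}.$$
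By (12), the functions $\Psi_n(t)=\nu^n\Phi(n)$ satisfy
$$\Psi_n'=np_n(\Psi_{n-1}-\Psi_{n+1}),\qquad \Psi_0=1,\qquad \Psi_1=\tanh t-\frac{\sinh\alpha t}{s\cosh t}.\tag{14}$$
For the solution $\Phi$,
$$B_1^\pm=1-\frac{e^{\alpha t}\omega_+^{\pm1}-e^{-\alpha t}\omega_-^{\pm1}}{2s\cosh t}.$$
Since $\omega_+^{\pm1}-\omega_-^{\pm1}=2s$, both $\Psi_1$ and $B_1^\pm$ vanish at $t=0$. The recursion (13) is linear, with coefficients polynomial in $\mu$. Hence every $\Psi_n$ with $n\geq1$ is analytic at $t=0$ and vanishes there.

The functions $\eta_n=\Psi_n'/p_1$ satisfy the differential equations in (14), with $\eta_0=0$ and $\eta_n(0)=\delta_{n1}$. Comparison with (2) gives $\eta_n=P_n(-\partial_t)\eta_1$.

Now use
$$\int_{\mathbb R}\frac{e^{i\lambda t}\,dt}{\cosh^2t}=\frac{\pi\lambda}{\sinh(\pi\lambda/2)},\qquad \int_{\mathbb R}\frac{e^{zt}\,dt}{\cosh t}=\frac{\pi}{\cos(\pi z/2)}\quad(|\operatorname{Re}z|<1).$$
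With $Y=\sinh(\pi\lambda/2)$ they give
$$\frac1{2\pi}\int_{\mathbb R}\eta_1(t)e^{i\lambda t}dt=\frac{\lambda}{2p_1}\Big(\frac1Y-\frac{Y}{Y^2+\hat s^2}\Big)=\frac{\lambda\,\hat s^2}{2p_1Y(Y^2+\hat s^2)} .$$
By the reflection formula for $\Gamma$, this equals $\rho(\lambda)$. Therefore
$$\int P_n(i\lambda)\rho(\lambda)\,d\lambda=\eta_n(0)=\delta_{n1}.$$
By (2), it follows inductively that $P_n(i\lambda)$ is orthogonal to all polynomials of degree less than $n-1$. The recurrence coefficients of the corresponding monic polynomials are $n(n+1)p_np_{n+1}$, which gives (1). ∎

### 2.5. Proof of Theorem 2.

Take $\nu=1$. By Lemma 2 and (12), $\phi^\pm(n)=P_n(1\mp\alpha)$. Put $d_n^\pm=\phi^\pm(n+1)-\phi^\pm(n)$, and form the brackets (7) from the increments $\sigma$ of $\phi^+$ and $\sigma'$ of $\phi^-$.

The bracket $[0,1]$ at $n$ and the bracket $[2,3]$ at $n+1$ are the determinant of the same triangle. So $[0,1]$ is constant along the axis, and its value at $0$ is $\omega_--\omega_+=-2s$. The second formula in (7) becomes
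$$d^+_{n-1}d_n^--d_n^+d_{n-1}^-=2s\,(1/p_n-1).$$
By (9), $d_n^+d_{n-1}^+=s\,\kappa(n)(1/p_n-1)$. Hence the numbers $z_n=d_n^-/d_n^+$ satisfy $z_0=1$ and $z_n-z_{n-1}=2r(n)$. They are therefore the points of tangency.

Let $\mathbb K=\mathbb Q(a,s)$; it contains $\hat s^2$. By (14), the moments of $\rho$ lie in $\mathbb K$, and hence so do all $p_n$. We have $x_0(0)=2\hat s$. At each vertex $n\ge1$,
$$x_3(n)=x_0(n-1),\qquad x_2x_3=x_0x_1=\frac2{1-p_n},\qquad x_1x_2=\frac1{p_n}.$$
These relations and symmetry determine the weights of all edges that meet the boundary of $S$, and these weights lie in $\hat s\mathbb K$.

Order the interior vertices $n+m\zeta$ lexicographically by $(m,n)$. At each of them, $x_3,x_4,x_5$ are already known. Equations (5) then give $x_0,x_1,x_2$, again in $\hat s\mathbb K$.

Finally, starting from the values $0$, $1$, $s+i\hat s$ on the first triangle, (3) computes $\phi^+$, with values in $\mathbb K+i\hat s\mathbb K$. So $\kappa(v)=s^{-1}\operatorname{Re}(\sigma_k\bar\sigma_{k+1})$ lies in $\mathbb K$. ∎

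## 3. Asymptotic analysis.

It remains to find $C_a$. Since $\psi(n)=s^{-1/2}P_n(1-\alpha)$, we need the growth of the polynomials. Put
$$E_n=P_n+P_{n+1},\qquad q_n=\frac1{np_n}.$$

### 3.1. The limit function.

The vectors $V_m=(P_{2m},P_{2m+1})^{\mathsf T}$ satisfy
$$V_m=\begin{pmatrix}1&yq_{2m-1}\\ yq_{2m}&1+y^2q_{2m-1}q_{2m}\end{pmatrix}V_{m-1}.$$
Let $\Pi_\pm$ be the orthogonal projections onto $(1,\pm1)^{\mathsf T}$. Put $\varepsilon_m=\frac32\log\frac{m+1}m$ and $U_m=(m+1)^{-3y/2}V_m$. By (10), both $q_{2m-1}$ and $q_{2m}$ equal $\varepsilon_m+O(m^{-2})$. So, uniformly for $\operatorname{Re}y\ge0$,
$$U_m=\Big(\Pi_++e^{-2\varepsilon_my}\,\Pi_-+O\big((1+|y|)^2m^{-2}\big)\Big)U_{m-1}.$$
The main term has norm $1$. Hence
$$\|U_m\|\le\prod_k\big(1+C(1+|y|)^2k^{-2}\big)\le e^{C'(1+|y|)},$$
and the increments of $\Pi_+U_m$ are summable. Therefore
$$F(y)=\lim_{m\to\infty}(2m)^{-3y/2}E_{2m}(y)$$
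exists, uniformly on compact subsets of $\operatorname{Re}y\ge0$. It satisfies $F(0)=1$ and $|F(y)|\le Ce^{C|y|}$.

By (2),
$$\operatorname{Re}(P_{n+1}\overline{P_n})=\operatorname{Re}y\,\sum_{k\le n}q_k|P_k|^2 ,$$
and $P_n$, $P_{n+1}$ have no common zero. So $E_n$ has no zeros in $\operatorname{Re}y\ge0$. By Hurwitz's theorem, $F$ has no zeros in $\operatorname{Re}y>0$.

### 3.2. Identification of the limit.

**Proposition 6.** $F(y)=(2/3)^{3y/2}\,G(0)/G(y)$.

*Proof.* Call the right side $F_*$ and put $g=F/F_*$.

*The imaginary axis.* We use the Bernstein–Szegő approximation, as in [Ca]. By parity,
$$2P_{n+1}=E_n(y)+(-1)^nE_n(-y),\qquad 2P_n=E_n(y)-(-1)^nE_n(-y).$$
The polynomial $E_n$ has degree $n$, and all its zeros are in the left half-plane. So for $k\le n-2$, the integrals of $y^k/E_n(\pm y)$ along $i\mathbb R$ vanish. It follows that $P_n(i\lambda)$ and $P_{n+1}(i\lambda)$ are orthogonal to all polynomials of degree at most $n-2$ with respect to the probability measure
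$$d\rho_n=c_n\,|E_n(i\lambda)|^{-2}\,d\lambda .$$
Reading (2) downwards gives $\int P_j(i\lambda)\,d\rho_n=0$ for $2\le j\le n$. So $\rho_n$ and $\rho$ have the same moments up to order $n-1$. Since $\rho$ decays exponentially, $\rho_n\to\rho\,d\lambda$ weakly.

For continuous $\chi$ of compact support and $n=2m\to\infty$,
$$c_n\int\chi\,d\lambda=\int\chi\,|E_n(i\lambda)|^2d\rho_n\longrightarrow\int\chi\,|F(i\lambda)|^2\rho(\lambda)\,d\lambda .$$
Hence $|F(i\lambda)|^2\rho(\lambda)$ is constant. By Proposition 5 and $g(0)=1$, we get $|g|=1$ on $i\mathbb R$.

*The positive axis.* Let $P_n^\circ$ be the polynomials (2) with all $p_n=\frac13$. Their generating function is
$$\Big(\frac{1+z}{1-z}\Big)^{3y/2}=1+3y\sum_{n\ge1}P_n^\circ(y)\frac{z^n}n .$$
So their limit function is $F^\circ(y)=2^{3y/2}/\Gamma(1+\frac{3y}2)$. By Gauss's multiplication formula, this is $F_*$ for $\alpha=\frac13$. By Stirling's formula, $F_*/F^\circ$ is bounded above and below on $\mathbb R_+$ for every $\alpha\in(0,1)$.

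The polynomial $P_n$ is a sum of products of distinct factors $yq_k$. By (10), $\sum_k|\log(3p_k)|<\infty$. Hence $P_n/P_n^\circ$ is bounded above and below, uniformly in $n$ and $y>0$. So $g$ is bounded above and below on $\mathbb R_+$.

*Conclusion.* In the closed right half-plane, $|g(y)|\le C\exp(C|y|^{3/2})$. The Phragmén–Lindelöf principle, applied in the two quadrants, shows that $g$ is bounded, and hence $|g|\le1$. The function $-\log|g|$ is nonnegative and harmonic in the half-plane, and it vanishes continuously on $i\mathbb R$. It is therefore a multiple of $\operatorname{Re}y$. Since it is bounded on $\mathbb R_+$, it is zero. Thus $g\equiv g(0)=1$. ∎

### 3.3. Completion of the proof of Theorem 1.

By (8), $\psi(n+1)\sim\psi(n)$. So
$$\psi(n)\sim\tfrac12s^{-1/2}F(1-\alpha)\,n^{(3-a)/2}.$$
Proposition 6 gives
$$(1-\alpha)F(1-\alpha)=2\Big(\frac23\Big)^{(3-a)/2}\frac{\Gamma(\frac{1+\alpha}2)}{\Gamma(1-\alpha)} .$$
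Comparing with (8), we obtain
$$\frac{2C_a}a=\Big(\frac23\Big)^a\,\frac{2s}{\alpha}\,\frac{\Gamma(1-\alpha)^2}{\Gamma(\frac{1+\alpha}2)^2}.$$
Since $\Gamma(1-\alpha)\Gamma(1+\alpha)=\pi\alpha/(2s\hat s)$ and $\Gamma(\frac{1+\alpha}2)\Gamma(\frac{1-\alpha}2)=\pi/\hat s$, the right side equals $(2/3)^ac(a)$. Theorem 1 now follows from Propositions 2 and 3. ∎

## 4. Discrete logarithm and irregular vertices.

**Theorem 4.** *For $v\in S\setminus\{0\}$ the limits $\lim_{a\to0}r^a(v)/a>0$ and $L(v)=\lim_{a\to0}(Z^a(v)-1)/a$ exist, and*
$$L(v)=\log v+\gamma+\tfrac53\log2-\log3+O(|v|^{-2}),$$
*where $\gamma$ is Euler's constant.*

*Proof.* Let $a\le\frac12$. Four consecutive sectors do not overlap, so the ring lemma applies to the flower of every $v\ne0$. Hence the ratios of radii at adjacent nonzero vertices are bounded independently of $a$. By Section 2.5, each $r^a(v)$ is meromorphic in $a$. Also $r^a(1)/a\to\pi/6$. So the rescaled radii have positive limits, and the rescaled centres converge too.

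The constant in the bound $\nabla u=O(|v|^{-1})$ for large $|v|$ is absolute. If $u(0)$ is replaced by $u(1)$ in the Green function representation, the estimates (B.2) and (B.3) therefore hold uniformly in $a$.

Put $K_n=Z^a(n)-2C_an^a/a$. By (B.2), $K_{n+1}-K_n=O(C_an^{a-3})$ uniformly in $a$, and $K_n\to0$ by Theorem 1. Since $C_a=O(a)$, we get $K_n=O(an^{a-2})$. With (B.3) this gives
$$Z^a(v)=c(a)(2v/3)^a+O(a|v|^{a-2})$$
uniformly in $a$. It remains to use $c(0)=1$ and $c'(0)=\gamma+\frac23\log2$. ∎

Let $\Lambda_d$ be the triangulation obtained by gluing $d\ge3$ copies of $S$ around $0$. It is the local model for the repeated hexagonal subdivision of any triangulation at a vertex of degree $d$. The next theorem shows that $Z^{6/d}$ describes every packing near such a vertex.

**Theorem 5.** *Let $\tilde r$ be the radii of a circle packing, with disjoint interiors, of the first $N$ generations of $\Lambda_d$. For $|v|\le N/2$,*
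$$\frac{\tilde r(v)}{\tilde r(0)}=r^{6/d}(v)\Big(1+O\big((|v|/N)^\delta\big)\Big),$$
*where $\delta>0$ and the implied constant depend only on $d$.*

*Proof.* He's estimate and the ring lemma give $\nabla\log\tilde r=O(1/(1+|v|))$ for $|v|\le N/2$. So $f=\log(\tilde r/r^{6/d})$ satisfies (A.1), with conductances bounded above and below. Its oscillation along the boundary of this ball is $O(1)$. By the maximum principle the same bound holds inside, and the Hölder estimate of Appendix A gives the result. ∎

## Appendix A. Proof of Proposition 2.

We use three published results.

- *Ring lemma* [RS]. In a flower with $d$ petals and disjoint interiors, the ratio of each petal radius to the central radius is at least a constant $c_d>0$.
- *He's estimate* [He]. In a hexagonal packing of $N$ generations with disjoint interiors, the ratio of a first-generation radius to the central radius is $1+O(1/N)$, with an absolute constant.
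- *Hölder estimate* [De]. Consider on $\Lambda$ or $\Lambda_d$ the equation
$$\sum_{w\sim v}c_{vw}\big(f(w)-f(v)\big)=0,\tag{A.1}$$
with symmetric conductances between two positive constants. A solution in the ball $B_R$ about $0$ satisfies $|f(v)-f(0)|\le C(|v|/R)^\delta\operatorname{osc}_{B_R}f$, for some $\delta>0$. In particular, global solutions of growth $O(\log|v|)$ are constant. We call this the Liouville property.

The angles $A_i$ of a triangle $T$ do not change when a constant is added to $u$, and
$$\frac{\partial A_i}{\partial u_j}=\frac{\partial A_j}{\partial u_i}=\frac1{h_T(r_i+r_j)}>0\qquad(i\ne j).$$
So the linearized flatness equation has the form (A.1). Integrating along a segment shows that the difference of two functions $u$ with equal angle sums also satisfies (A.1). In both cases the conductances are bounded above and below when the gradients are bounded. They equal $1/\sqrt3$ up to an error of the size of the gradients.

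*Uniqueness.* In a packing of the sector, the angle sums are $2\pi$ at interior vertices, $\pi$ at nonzero boundary vertices, and $a\pi/3$ at $0$. Extend $u$ to $\Lambda$ by reflections in the two boundary lines. Then all vertices except $0$ are flat.

The sector and its mirror image in one boundary ray do not overlap. Each disc at an interior vertex of this doubled sector is a union of six circular sectors, each lying in its own triangle. So these discs have disjoint interiors. If we reflect in the ray nearer to $v$, the doubled sector contains at least $|v|/2-1$ generations around $v$. He's estimate gives
$$\nabla u=O(|v|^{-1}).$$

For two packings, the difference of the functions $u$ satisfies (A.1) on all of $\Lambda$, is $O(\log|v|)$, and vanishes at $0$. It is therefore zero. Uniqueness also implies symmetry in the bisector of the sector.

*Existence.* Map $S$ onto the sector by the real-linear map with $1\mapsto1$ and $\zeta\mapsto e^{ia\pi/3}$. Let $A_i^0$ be the angles of the image of a lattice triangle $T$, and extend this assignment to $\Lambda$ by reflections.

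Following [CdV], let $\mathcal E_T$ be a primitive of the closed form $\sum_i(A_i^0-A_i)\,du_i$. It is invariant under adding constants and strictly convex modulo constants. It has a critical point, because every Euclidean triangle is spanned by the centres of three mutually tangent circles. Hence it is proper modulo constants. Normalize its minimum to be $0$.

Minimize $\sum_T\mathcal E_T$ over $S_N=\{n+m\zeta\in S:n+m\le N\}$, subject to $u(0)=0$. The minimizer $u_N$ has the same angle sums as the linear image of $S_N$. Its triangles therefore fit together into a Euclidean triangle with angle $a\pi/3$ at $0$.

Extend $u_N$ by reflections. As above, $|\nabla u_N|\le C/|v|$ for $R_0\le|v|\le N/2$, with absolute constants $C$ and $R_0$. Fix a lattice hexagon about $0$ whose boundary lies in $|v|\ge R_0$. By convexity, $u_N$ minimizes $\sum\mathcal E_T$ on this hexagon for its own boundary values, and these have bounded oscillation. Comparison with a function that is constant inside bounds each $\mathcal E_T(u_N)$, and hence $\nabla u_N$, independently of $N$. A subsequence of $u_N$ converges pointwise, and the limit is a packing of the sector. ∎

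## Appendix B. Proof of Proposition 3.

Let $\Delta f(v)=\sum_k(f(v+\zeta^k)-f(v))$. Its Green function satisfies $\mathcal G(v)=c\log|v|+c'+O(|v|^{-2})$; see [LL, Section 4.4]. In particular, $\nabla\mathcal G=O(|v|^{-1})$ and $\nabla^2\mathcal G=O(|v|^{-2})$.

Suppose that $\Delta f=g+\operatorname{div}\mathcal F$ in the ball of radius $R\ge2$ about $v$, where $\mathcal F$ is an antisymmetric function on edges. Then
$$|\nabla f(v)|\le C\big(R^{-1}\sup|f|+R\sup|g|+\log R\,\sup|\mathcal F|\big).\tag{B.1}$$
To see this, cut off $g$ and $\mathcal F$ outside the ball and subtract the convolution of $g+\operatorname{div}\mathcal F$ with $\mathcal G$. Then apply the gradient estimate for harmonic functions [LL, Section 6.3] to the remainder.

*Second differences.* The function $f=u(\cdot+\zeta^k)-u$ is $O(|v|^{-1})$. For large $|v|$ it satisfies (A.1) with conductances $1/\sqrt3+O(|v|^{-1})$. So $\Delta f=\operatorname{div}\mathcal F$ with $\mathcal F=O(|\nabla f|/|v|)$. One application of (B.1) with $R=|v|/2$ gives $\nabla f=O(|v|^{-2}\log|v|)$. A second gives $\nabla^2u=O(|v|^{-2})$.

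*The radii.* Put $\delta_k=u(v+\zeta^k)-u(v)$. The angle sum at $v$ is $\Theta(\delta)=\sum_kA(\delta_k,\delta_{k+1})$, where $A$ is smooth and
$$A(\delta,\delta')=\frac\pi3+\frac{\delta+\delta'}{2\sqrt3}+\dots$$
Write $\delta=\ell+\eta$, where $\ell$ consists of the Fourier modes $\pm1$ in $k$ and $\eta$ of the other modes. Then $\ell$ comes from a linear function, and $\eta$ is a combination of second differences. Thus $\ell=O(|v|^{-1})$ and $\eta=O(|v|^{-2})$.

Linear functions $u$ are flat, since the six angles at a vertex are then the angles of two triangles. So $\Theta(\ell)=2\pi$. The Hessian of $\Theta$ at $0$ is circulant, so it does not couple $\ell$ and $\eta$. Therefore
$$0=\Theta(\ell+\eta)-\Theta(\ell)=\frac{\Delta u}{\sqrt3}+O\big(|\ell|^2|\eta|+|\eta|^2\big),$$
and $\Delta u=O(|v|^{-4})$.

By the Liouville property, $u(v)=\sum_w\mathcal G(v-w)\Delta u(w)+\text{const}$. Since $\Delta u$ is rotation invariant, we may average $\mathcal G(v-w)$ over the three points $e_jw$. For $|w|\le|v|/2$, this average is
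$$\tfrac c3\log|v^3-w^3|+c'+O(|v|^{-2})=\mathcal G(v)+O\big(|w|^3|v|^{-3}+|v|^{-2}\big).$$
The terms with $|w|>|v|/2$ contribute $O(|v|^{-2})$ to $\sum_w(\mathcal G(v-w)-\mathcal G(v))\Delta u(w)$. So there are constants $b$ and $C_a>0$ such that
$$u=b\log|v|+\log C_a+O(|v|^{-2}),\qquad \nabla\big(u-b\log|v|\big)=O(|v|^{-3}).\tag{B.2}$$
The second estimate follows from the first by (B.1).

*The centres.* By symmetry it suffices to consider the vertices $v_m=n+m\zeta$ with $0\le m\le n$. Let $\vartheta_m$ be the direction of the edge from $Z(v_m)$ to $Z(v_{m+1})$. First,
$$\vartheta_0=A(\delta_0,\delta_1)=\frac\pi3+b\arg(n+\zeta/2)+O(n^{-2}).$$
The turn $\vartheta_m-\vartheta_{m-1}$ is half the difference between the three angles on the right of the path and the three on its left. As a function of $\delta$, it is odd under the shift $k\mapsto k+3$. Since $\delta_{k+3}=-\delta_k+O(n^{-2})$, its nonlinear part is $O(n^{-3})$. By (B.2), its linear part is
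$$\frac{\delta_5+\delta_0-\delta_2-\delta_3}{2\sqrt3}=b\operatorname{Im}\frac{\zeta}{v_m}+O(n^{-3}).$$
Summation gives
$$\vartheta_m=\frac\pi3+b\arg(v_m+\zeta/2)+O(n^{-2}).$$

The total turning of the boundary of the image of the rhombus $0,\,n,\,n+n\zeta,\,n\zeta$ is $2\pi$. Letting $n\to\infty$, we get
$$\Big(\pi-\frac{a\pi}3\Big)+2\Big(\frac\pi3+\frac{b\pi}6\Big)+\frac{2\pi}3=2\pi ,$$
so $b=a-1$. Hence
$$Z(v_{m+1})-Z(v_m)=2C_a\zeta\,(v_m+\zeta/2)^{a-1}\big(1+O(n^{-2})\big),$$
and therefore
$$Z(v_m)-Z(n)=\frac{2C_a}a(v_m^a-n^a)+O(C_an^{a-2}).\tag{B.3}$$

Both $Z(v_n)$ and $v_n^a$ have argument $a\pi/6$, while $K_n=Z(n)-2C_an^a/a$ is real. Taking $m=n$ in (B.3) therefore gives $sK_n=O(n^{a-2})$. This proves the asymptotic formula for $Z^a$.

In particular, the piecewise linear extension of $Z^a$ is proper. It is a local homeomorphism taking the boundary onto the boundary of the sector, so its image is the whole sector. ∎

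## References

[AB] S. I. Agafonov, A. I. Bobenko, Discrete $Z^\gamma$ and Painlevé equations, *Int. Math. Res. Not.* (2000), 165–193.

[Ag] S. I. Agafonov, Imbedded circle patterns with the combinatorics of the square grid and discrete Painlevé equations, *Discrete Comput. Geom.* 29 (2003), 305–319.

[AHKM] H. Ando, M. Hay, K. Kajiwara, T. Masuda, An explicit formula for the discrete power function associated with circle patterns of Schramm type, arXiv:1105.1612.

[BDS] A. F. Beardon, T. Dubejko, K. Stephenson, Spiral hexagonal circle packings in the plane, *Geom. Dedicata* 49 (1994), 39–70.

[BH1] A. I. Bobenko, T. Hoffmann, Conformally symmetric circle packings: a generalization of Doyle's spirals, *Experiment. Math.* 10 (2001), 141–150.

[BH2] A. I. Bobenko, T. Hoffmann, Hexagonal circle patterns and integrable systems: patterns with constant angles, *Duke Math. J.* 116 (2003), 525–566.

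[BI] A. I. Bobenko, A. Its, The asymptotic behaviour of the discrete holomorphic map $Z^a$ via the Riemann–Hilbert method, arXiv:1409.2667.

[BMS] A. I. Bobenko, C. Mercat, Yu. B. Suris, Linear and nonlinear theories of discrete analytic functions. Integrable structure and isomonodromic Green's function, *J. Reine Angew. Math.* 583 (2005), 117–161.

[Bo] A. I. Bobenko, Discrete conformal maps and surfaces, in *Symmetries and Integrability of Difference Equations*, Cambridge Univ. Press, 1999.

[Bü] U. Bücking, Rigidity of quasicrystallic and $Z^\gamma$-circle patterns, arXiv:1001.3528.

[Ca] R. Carmona, One-dimensional Schrödinger operators with random or deterministic potentials: new spectral types, *J. Funct. Anal.* 51 (1983), 229–258.

[CdV] Y. Colin de Verdière, Un principe variationnel pour les empilements de cercles, *Invent. Math.* 104 (1991), 655–669.

[De] T. Delmotte, Inégalité de Harnack elliptique sur les graphes, *Colloq. Math.* 72 (1997), 19–37.

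[DNS] A. Doliwa, M. Nieszporski, P. M. Santini, Integrable lattices and their sublattices II, arXiv:0705.0573.

[Du] T. Dubejko, Infinite branched circle packings and discrete complex polynomials, *J. London Math. Soc.* 56 (1997), 347–368.

[He] Z.-X. He, An estimate for hexagonal circle packings, *J. Differential Geom.* 33 (1991), 395–412.

[HS] Z.-X. He, O. Schramm, The $C^\infty$-convergence of hexagonal disk packings to the Riemann map, *Acta Math.* 180 (1998), 219–245.

[Ko] J. Kocik, Spinors and Descartes configurations of disks, arXiv:1909.06994.

[LL] G. F. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge Univ. Press, 2010.

[Mi] T. Miwa, On Hirota's difference equations, *Proc. Japan Acad. Ser. A* 58 (1982), 9–12.

[MZ] D. V. Mathews, O. Zymaris, Spinors and Descartes' theorem, arXiv:2310.11701.

[NS] J. J. C. Nimmo, W. K. Schief, Superposition principles associated with the Moutard transformation, *Proc. Roy. Soc. London A* 453 (1997), 255–279.

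[RS] B. Rodin, D. Sullivan, The convergence of circle packings to the Riemann mapping, *J. Differential Geom.* 26 (1987), 349–360.

[Sc] O. Schramm, Circle patterns with the combinatorics of the square grid, *Duke Math. J.* 86 (1997), 347–389.

[St] K. Stephenson, A discrete Schwarzian derivative via circle packing, arXiv:2503.06334.
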